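# Counterfactual Memory and the Minimal Dissipation of Information Transduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An information ratchet dissipates a transient heat that depends on how its memory is organized. The best organization is known for pattern generators, where retrodictive states remove the cost, and among memories that are functions of the past. What is the least dissipation of a ratchet that must respond to its input, when any memory is allowed? We determine this minimum for every nonanticipatory transduction of every stationary input. It is the value of a convex program, attained by a memory that holds a prepared response to each possible input future. For finite-order transductions of independent inputs, the minimum is computable and can lie arbitrarily far below the best predictive cost. Beyond finite order, two obstructions appear. Some finite-state transductions run almost without dissipation on a countable memory, yet dissipate an arbitrarily large amount on every finite memory, classical or quantum. And no algorithm approximates the minimal dissipation to any fixed accuracy, even when only finite-state ratchets compete.

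---

***Introduction.*** A tape of symbols can fuel a thermal machine. A ratchet that rewrites the tape cell by cell trades Shannon entropy for work [1], at a rate bounded by the difference between the output and input entropy rates [2]. That bound is the same for all ratchets that perform a given computation. Boyd, Mandal, Riechers, and Crutchfield found the correction that tells them apart: a transient heat that contains the mutual information between the ratchet's memory and its tape [3]. They minimized it for one task, generating a pattern from independent and identically distributed (IID) input. There, retrodictive generators reduce it to zero.

Later work widened this picture. Local operation adds a steady *modularity dissipation*, which predictive extractors and retrodictive generators avoid [4]. For patterns with finitely many causal states, finite generators come arbitrarily close to zero dissipation [5]. For a prescribed input-output behavior, Thompson *et al.* showed that the ε-transducer is optimal among classical memories that are functions of the past, and that quantum memories can improve on it [6]. Other studies maximize the extracted work without prescribing the behavior [7, 8]. None of these gives the minimum over all implementations of a prescribed transduction.

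This Letter first derives that minimum; see Eq. (4). It then evaluates the minimum for finite-order transductions; see Eqs. (5) and (6). Finally, it shows that in general the minimum can be neither approached with finite memory nor computed. Proofs are in the Supplementary Materials.

***Costs of an Implementation.*** We measure information in bits and heat in units of $k_BT\ln2$. Inputs $Y_t\in\mathcal Y$ and outputs $Y'_t\in\mathcal Y'$ take finitely many values, and $Y_{a:b}=Y_a\ldots Y_{b-1}$. The whole input is $\mathbf Y$, its past is $\overleftarrow Y=Y_{-\infty:0}$, and its future is $\overrightarrow Y=Y_{0:\infty}$. Output pasts and futures are written in the same way.

A *transduction* is a stationary joint law of inputs and outputs in which $\overleftarrow Y'$ is independent of $\overrightarrow Y$ given $\overleftarrow Y$. An *implementation* is a memory process $X_t$, on any standard Borel space, that is jointly stationary with this law and obeys two conditions:

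1. A fixed kernel draws $(X_1,Y'_0)$ from $(X_0,Y_0)$, independently of the other inputs and of earlier states and outputs.
2. Given $\overleftarrow Y$, the states up to $X_0$ and the output past are independent of $\overrightarrow Y$.

We take the transient cost from Ref. [3]:

$$
Q=-\mathbf E'+I[\overleftarrow Y';\overrightarrow Y]+C,\qquad C=I[X_0;\overleftarrow Y',\overrightarrow Y]. \tag{1}
$$

Here $\mathbf E'=I[\overleftarrow Y';\overrightarrow Y']$ is the output's excess entropy. The first two terms are fixed by the transduction, and we assume they are finite. A star denotes the infimum over all classical implementations.

For IID input, $C=I[X_0;\overleftarrow Y']$ and $Q=C-\mathbf E'$. The modularity dissipation per symbol [4] is then

$$
\Sigma=I[X_0;Y'_{-1}]-I[Y'_{-1};\overrightarrow Y'],\qquad 0\le\Sigma\le Q. \tag{2}
$$

Both inequalities follow from data processing, since the output future is produced from $X_0$ and independent inputs.

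For IID input we also allow finite-dimensional *quantum implementations*. Each input selects a quantum instrument on the memory, whose outcome is the output. Mutual informations with the memory become Holevo quantities, as in Ref. [6], and Eq. (2) still holds.

***Optimal Transducers.*** A retrodictive generator settles its future output in advance. A transducer cannot, because its future input is unknown. It can, however, settle what it would do for each possible input.

A *response tree* $F$ assigns an output symbol to every nonempty input word. On reading $y$, a tree machine emits $F(y)$ and replaces $F$ by the subtree $\partial_yF$, defined by $(\partial_yF)(w)=F(yw)$. One step acts as

$$
\Theta:(F,\mathbf Y,\overleftarrow Y')\mapsto\big(\partial_{Y_0}F,\ \text{shifted }\mathbf Y,\ \overleftarrow Y'F(Y_0)\big). \tag{3}
$$

Let $\mathcal F$ be the set of laws of $(F,\mathbf Y,\overleftarrow Y')$ such that:

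- (a) $(\mathbf Y,\overleftarrow Y')$ has the law prescribed by the transduction;
- (b) $(F,\overleftarrow Y')$ is independent of $\overrightarrow Y$ given $\overleftarrow Y$;
- (c) the law is invariant under $\Theta$.

**Result 1.** *For every transduction, $\mathcal F$ is nonempty, convex, and compact. Each of its elements defines an implementation, and*

$$
Q^*=-\mathbf E'+I[\overleftarrow Y';\overrightarrow Y]+\min_{\nu\in\mathcal F}I_\nu[F;\overleftarrow Y',\overrightarrow Y]. \tag{4}
$$

*The objective is convex and the minimum is attained. More generally, for any measurable function $G$ of $(\mathbf Y,\overleftarrow Y')$, the least $I[X_0;G]$ over implementations equals $\min_{\mathcal F}I[F;G]$.*

For IID input, $G=Y'_{-1}$ gives $\Sigma^*$. If the output is independent of the input, every branch of the tree can carry the same word $\overrightarrow Y'$. Then $C=\mathbf E'$, and we recover the retrodictor of Ref. [3]. In general the transduction fixes the law of each branch, and the optimization chooses how to correlate branches that are never read together.

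Replacing stepwise randomness by a random plan goes back to Kuhn [9]. Montina, Pfaffhauser, and Wolf minimized mutual information over such plans for a single preparation followed by a single measurement [10]. Equation (4) extends their idea to a stationary machine with correlated input, where one law must serve at every time.

***Finite-Order Transduction.*** Suppose the input is IID with full support. Say the transduction has *order $k\ge1$* if, given the joint past and $Y_0$, the output $Y'_0$ has a law $P(\cdot\,|Y'_{-k:0},Y_0)$. Rules that depend on the last $k$ input-output pairs are included when the input is kept on the output tape, as it is in Ref. [6].

For $n\ge k$, draw a depth-$n$ tree $F_0$ conditionally on $Y'_{-k:0}$, requiring each branch to have the law that $P$ prescribes. Run it on fresh inputs, so that $F_{t+1}=\partial_{Y_t}F_t$. Minimizing over the conditional law of $F_0$ defines a finite convex program,

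$$
\Gamma_n=\min\sum_{t=0}^{n-1}I[F_t;Y'_{-k:t}].
$$

**Result 2.** *At order $k$, the finite-state infimum $C_{\rm fin}$ satisfies, for every $n\ge k$,*

$$
\frac{\Gamma_n}{n}\le C^*\le C_{\rm fin}\le\frac{\Gamma_n}{n}+\frac{k(k-1)\log|\mathcal Y'|}{2n}. \tag{5}
$$

*Hence $C_{\rm fin}=C^*$. At order one, a finite-state ratchet attains*

$$
Q^*=\Sigma^*=\min I[F;Y'_{-1}]-I[Y'_{-1};Y'_0]. \tag{6}
$$

*The minimum is over random maps $F:\mathcal Y\to\mathcal Y'$ with $\Pr(F(y)=y'|Y'_{-1})=P(y'|Y'_{-1},y)$. It vanishes exactly when, for every input $y$, the channel $P(\cdot|\cdot,y)$ is the input-averaged channel followed by some stochastic map.*

As an example, let each input be one of $J\ge2$ equiprobable questions, and let the output record the question and a binary answer. An immediately repeated question gets the same answer. Any other question gets a fair coin toss. Here $\mathbf E'=1/J$. The ε-transducer stores the last question and answer, and so dissipates $\log(2J)-1/J$.

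Instead, store an answer to every question: the last answer for the question just asked, and fresh coin tosses for the rest. This list carries one bit about the last output. No valid list carries less, since each list is compatible with only half of the $2J$ equiprobable last outputs. Thus

$$
Q^*=\Sigma^*=1-1/J,
$$

and the saving over the best predictive memory grows without bound.

The case $J=2$ is the example of Ref. [6], where the classical agent dissipates $3/2$ and the quantum agent dissipates $1/2$. Our classical ratchet, which is Spekkens' toy bit [11], also dissipates $1/2$. There is no conflict with Ref. [6], since this memory is not a function of the past.

***The Price of Finite Memory.*** One might expect Eq. (5) to extend to every transduction that some finite machine performs. It does not.

**Result 3.** *For any $0<\delta<\Delta$ there are transductions $\mathcal T_\theta$, $0<\theta<1$, each with IID input and a finite-state implementation, such that:*

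1. *A countable-state implementation has $Q\le H[X_0]\le\delta$.*
2. *Every finite-state implementation has $Q\ge\Sigma\ge\Delta$.*
3. *For irrational $\theta$, every finite-dimensional quantum implementation also has $Q\ge\Sigma\ge\Delta$.*
4. *For $\theta=1/2$, a finite-dimensional quantum implementation has $Q\le\delta$.*

The penalty does not shrink as states are added. Also, the efficient countable memory is no hidden entropy sink, since it is stationary and holds at most $\delta$ bits. Part 4 gives an unbounded quantum advantage over all finite classical memories, predictive or not, with classical inputs and outputs.

These transductions ask the ratchet to recall a random label with a small, input-dependent probability. An efficient ratchet decides at once, with high probability, to forget the label. We prove that no finite memory can do so while keeping the recall probabilities exact.

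The proof uses the invariant-cone method of realization theory [12, 13]. Fanizza, Lumbreras, and Winter used irrational power cones to show that certain processes have no finite quantum realization [14]. Here a finite classical realization always exists, and the cones obstruct only the efficient ones.

**Result 4.** *Fix $0<\delta<\Delta$. No algorithm, given a finite-state transducer with rational probabilities and IID input, distinguishes these two cases:*

- *Some finite-state implementation has $\Sigma\le Q\le\delta$.*
- *Every implementation, classical or quantum, has $Q\ge\Sigma\ge\Delta$.*

*The alphabets and the input distribution can be fixed in terms of $\delta$ and $\Delta$.*

So, for any class of memories that includes the finite classical ones, neither minimal cost can be approximated to a fixed additive error.

Our constructions use the repeated trials of Freivalds and of Condon and Lipton, who showed that the largest acceptance probability of a probabilistic automaton is inapproximable [15]. Elkouss and Pérez-García transferred that fact to channel capacities [16]. It does not suffice here: by the proof of Result 3, a small acceptance probability need not allow an efficient finite ratchet. We therefore give a reduction that also produces such a ratchet. The existence of exact semilinear invariants is known to be undecidable in a related setting [17].

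To summarize, response trees extend retrodictive generators to all transductions and attain the minimal transient cost. Finite ratchets approach that cost at finite order. In general they can miss it by any amount, and the best finite-state cost is itself uncomputable.

Two qualifications apply. The optimal tree in Eq. (4) may have infinite entropy, and we have not determined whether memories of finite entropy always approach it. Also, Results 3 and 4 concern exact reproduction of the input-output law, including on rare inputs. They make no claim about approximate implementations.

---

# Supplementary Materials

## Origin of the Optimal Response Tree

We prove Result 1 in three steps.

*Every implementation yields a tree that costs no more.* Write the kernel as a measurable map $\mathsf m(x,y,\xi)$ of the state, the input, and a uniform random number. Adjoin IID uniform variables $\xi_0,\xi_1,\ldots$, independent of the process. Define the tree $F=\Phi(X_0,\xi_{0:\infty})$ as follows: its value at $y_0\ldots y_j$ is the last output obtained by iterating $\mathsf m$ from $X_0$ on these inputs, with noises $\xi_0,\ldots,\xi_j$.

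Conditions (a) and (b) are inherited from the implementation. For (c), put $(\tilde X,\tilde Y')=\mathsf m(X_0,Y_0,\xi_0)$. Then

$$
F(Y_0)=\tilde Y',\qquad \partial_{Y_0}F=\Phi(\tilde X,\xi_{1:\infty}).
$$

By condition 1 and stationarity, $(\tilde X,\text{shifted }\mathbf Y,\overleftarrow Y'\tilde Y')$ has the law of $(X_0,\mathbf Y,\overleftarrow Y')$. It is also independent of $\xi_{1:\infty}$. This gives (c).

Since $F$ is a function of $X_0$ and independent noise, $I[F;G]\le I[X_0;G]$ for every $G$. Storing the entire joint past is one implementation, so $\mathcal F$ is nonempty.

*Every element of $\mathcal F$ is an implementation.* By (c), the $\Theta$-orbit has a two-sided stationary version. Take $X_t=F_t$. The dynamics is deterministic, so condition 1 holds. Condition (a), applied at every time, gives the prescribed joint law.

Condition (b) at time $-n$ implies that $(F_{-n},Y'_{-\infty:-n})$ is independent of $\overrightarrow Y$ given $\overleftarrow Y$. These variables and $\overleftarrow Y$ determine $F_{-n},\ldots,F_0$ and $\overleftarrow Y'$. Letting $n\to\infty$ gives condition 2.

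*The minimum exists.* The triples $(F,\mathbf Y,\overleftarrow Y')$ form a compact metrizable space, on which $\Theta$ is continuous. So (a) and (c) are closed linear constraints.

Let $\phi$ be continuous and let $\psi(\mathbf Y,\overleftarrow Y')$ be bounded and measurable. Under (a), $\psi$ can be approximated by continuous functions in $L^1$ of one fixed law. Hence $\mathbb E_\nu[\phi\psi]$ is continuous in $\nu$. Condition (b) says that

$$
\mathbb E_\nu\Big[\phi(F,\overleftarrow Y')\,\big(\psi(\mathbf Y)-\mathbb E[\psi(\mathbf Y)|\overleftarrow Y]\big)\Big]=0
$$

for all such $\phi$ and $\psi$. It is therefore also closed and linear, and $\mathcal F$ is convex and compact.

Finally, $I_\nu[F;G]$ is the supremum of the mutual informations between finite truncations of $F$ and finite partitions of $G$. Each of these is continuous in $\nu$. Each is also convex, because the law of $G$ is fixed. The supremum is thus convex and lower semicontinuous, and it attains its minimum. ∎

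## Finite-Order Transduction

Truncate an optimal tree from Result 1 at depth $n$. The pair $(F,\overleftarrow Y')$ is independent of the IID input future, and every input word has positive probability. Each branch therefore has the prescribed law given $Y'_{-k:0}$, so the truncation is feasible for $\Gamma_n$. By stationarity and data processing, each term of the sum is at most $C^*$. Hence $\Gamma_n\le nC^*$.

For the upper bound, work in blocks of $n$ steps. At phase $t\in\{0,\ldots,n-1\}$, the memory holds $t$, the remaining tree $F_t$, and a buffer $Y'_{n-k:t}$ that is empty for $t\le n-k$. On the last step of a block, the machine knows the block's final $k$ outputs. It draws the next tree from the optimal conditional law and clears the buffer.

The branch constraints give the correct input-output law, block by block. A uniformly random phase makes the machine stationary. This phase is independent of the tape, since the tape's law is the same for every phase.

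A block depends on earlier blocks only through the $k$ outputs preceding it. Thus $I[F_t;Y'_{-\infty:t}]=I[F_t;Y'_{-k:t}]$. The buffer adds at most its entropy, and its lengths over one block sum to $k(k-1)/2$. Averaging over phases proves Eq. (5).

For $k=n=1$, the bounds coincide. The output is then a Markov chain, so $\mathbf E'=I[Y'_{-1};\overrightarrow Y']=I[Y'_{-1};Y'_0]$. Result 1 with $G=Y'_{-1}$ bounds $\Sigma$ below by the right side of Eq. (6). With $\Sigma\le Q$, this proves Eq. (6).

Its right side equals $\min I[F;Y'_{-1}|Y'_0]$. If this vanishes, then $\Lambda_y(y'|r)=\Pr(F(y)=y'|Y'_0=r)$ is the required stochastic map. Conversely, given such maps, draw $r$ from the input-averaged channel and each $F(y)$ from $\Lambda_y(\cdot|r)$. Then $I[F;Y'_{-1}]\le I[r;Y'_{-1}]=\mathbf E'$. ∎

## Costs of Recall

A *probabilistic automaton* has finitely many states, an initial distribution, a stochastic matrix for each letter, and a final acceptance probability for each state. A *quantum automaton* has instead a finite-dimensional density matrix, quantum channels, and a final effect.

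Let $p(v)$ be the acceptance probability of a probabilistic automaton on an alphabet $\mathcal A$ of at most six letters. Fix $m\ge2$. Assume that $p(v)\le\eta|v|$, where $\eta\le1/(2\log m)$.

The *recall transduction* of $p$ has IID input. Each input is a reset symbol $\#$ with probability $1/2$, and otherwise a uniform letter of $\mathcal A$. Letters produce a blank output. A reset produces an answer and a fresh uniform label $\ell\in\{1,\ldots,m\}$. If $v$ was read since the preceding reset, the answer is the preceding label with probability $p(v)$, and is $\perp$ otherwise. Storing the label and the automaton state gives a finite-state implementation.

Call $p$ *rigid* for a class of automata if $p=cq$, with $q$ an acceptance function of that class, forces $c\ge1$.

**Lemma 1.**

1. *If $p=cq$ with $c\le1$ and $0\le q\le1$, a countable-state implementation has $H[X_0]\le H_2(c)+c(\log m+5)$, where $H_2$ is the binary entropy. If $q$ has a probabilistic or quantum automaton, a finite implementation of the same kind has $Q\le c(\log m+5)$.*
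2. *Every implementation has $\Sigma\ge\frac12(\sup p)\log m-2$.*
3. *If $p$ is rigid for probabilistic or for quantum automata, every finite implementation of that kind has $\Sigma\ge\frac12\log m-2$.*

*Proof.* For part 1, at each reset enter a single dormant state with probability $1-c$. This state answers $\perp$. Otherwise keep the label and answer according to $q$.

Let $v_0$ be the word read since the last reset. Its length has mean 1 and entropy 2, so $H[v_0]=2+\log|\mathcal A|<5$. Storing $(\ell,v_0)$ when not dormant gives the entropy bound. If we instead store $\ell$ and run an automaton for $q$, the memory depends on the past only through $(\ell,v_0)$. Dormancy is independent of this pair, so

$$
Q\le I[X_0;\ell,v_0]\le c\,H[\ell,v_0]\le c(\log m+5).
$$

For the lower bounds, we first bound $\mathbf E'$. Apart from the first answer after time 0, the output future is independent of the output past. That answer concerns a word of mean length 2, so it differs from $\perp$ with probability at most $2\eta$. Thus $\mathbf E'\le1+2\eta\log m\le2$. The last output is a reset with probability $1/2$, so Eq. (2) gives

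$$
\Sigma\ge\tfrac12I[X_0;\ell\,|\,Y_{-1}=\#]-2. \tag{S1}
$$

The future input is independent of the memory and the label, and every word has positive probability. Feeding $v\#$ to the memory therefore transmits $\ell$ through an erasure channel with success probability $p(v)$. Data processing proves part 2.

For part 3, treat a finite classical memory as a diagonal quantum one. Let $\rho_\ell$ be the memory state just after label $\ell$ is issued. Let $E_{\ell,v}$ be the effect for answering $\ell$ on input $v\#$. Exactness requires

$$
\operatorname{tr}(\rho_{\ell'}E_{\ell,v})=p(v)\,\mathbf 1[\ell=\ell'].
$$

Let $\Pi_\ell$ project onto the span of the ranges of all the $E_{\ell,v}$. By positivity, $\Pi_\ell\rho_{\ell'}=0$ for $\ell'\ne\ell$.

Put $c_\ell=\operatorname{tr}(\Pi_\ell\rho_\ell)$, which is positive because a rigid $p$ is not identically zero. Starting the memory in $\Pi_\ell\rho_\ell\Pi_\ell/c_\ell$ and ignoring intermediate outputs gives an automaton of the same kind for $p/c_\ell$. Rigidity forces $c_\ell=1$. The states $\rho_\ell$ thus have orthogonal supports, and the information in Eq. (S1) equals $\log m$. ∎

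## Repeated Trials

Let $g_\pm$ be nonnegative functions on words over an alphabet $\mathcal B$, with $g_++g_-\le1$. Set $\mathcal A=\mathcal B\cup\{\dagger\}$, where $\dagger$ ends a trial. A trial $w\dagger$ accepts for good with probability $g_+(w)$, rejects for good with probability $g_-(w)$, and otherwise has no effect. The acceptance function of the pair is

$$
p(w_1\dagger\cdots w_r\dagger w')=\sum_{i=1}^r g_+(w_i)\prod_{l<i}\big(1-g_+(w_l)-g_-(w_l)\big). \tag{S2}
$$

Three facts follow directly.

- **(T1)** $p(v)\le|v|\sup g_+$.
- **(T2)** If $g_+(w)>0$, repeating $w\dagger$ gives $\sup p\ge g_+(w)/(g_+(w)+g_-(w))$.
- **(T3)** If $g_-\ge Kg_+$, then $(1+K)p$ is the acceptance function of the pair $\big((1+K)g_+,\,g_--Kg_+\big)$. In particular, $(1+K)p\le1$.

A *positive series* is a function $g(w)=\alpha W_{w_1}\cdots W_{w_n}f$, built from finite nonnegative vectors and matrices. Positive series are closed under addition, restriction to regular languages, and multiplication by $\lambda^{|w|}$ for $\lambda>0$.

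**Lemma 2.** *If $g_\pm$ are positive series with $\sum_w(g_++g_-)(w)\le1$, then Eq. (S2) has a probabilistic automaton. For rational data, it is rational and can be constructed effectively.*

*Proof.* By a direct sum, give $g_\pm$ common $\alpha$ and $W$, with final vectors $f_\pm$. Delete states that lie on no path of positive weight. Then $\omega=\sum_wW_w(f_++f_-)$ is finite and positive, and $\sum_yW_y$ has spectral radius below one. So $\omega$ is the unique solution of the linear system

$$
\omega=f_++f_-+\sum_yW_y\omega .
$$

The rescaled data $\alpha(s)\omega(s)$, $\;W_y(s,s')\omega(s')/\omega(s)$, and $f_\pm(s)/\omega(s)$ are substochastic and compute the same series. Send all missing probability to an idle state. On $\dagger$, move to absorbing accept or reject states with the rescaled final probabilities, and otherwise restart. ∎

## Origin of the Finite-Memory Penalty

We prove Result 3. Choose $m$ with $\frac12\log m-2\ge\Delta$. Next choose $K\ge1$ so that $c=1/(1+K)$ satisfies $H_2(c)+c(\log m+5)\le\delta$. Finally choose $\eta>0$ below both $1/(2\log m)$ and $1/(1+6K)$.

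For a word $w$ with $i$ letters $\mathsf a$ and $j$ letters $\mathsf b$, set

$$
g_+(w)=\eta\,2^{-i-j},\qquad g_-(w)=\eta K\big(2^{-j/(1-\theta)}+2^{-i/\theta}\big).
$$

Let $\mathcal T_\theta$ be the recall transduction of the resulting $p$. By (T1), Lemma 1 applies.

*A six-state automaton for $p$.* There are three active states $0,1,2$, an idle state $\circ$, and absorbing states $+$ and $-$. Only $+$ accepts. The initial distribution is

$$
\beta=\eta e_0+\eta K(e_1+e_2)+(1-\eta-2\eta K)e_\circ ,
$$

where $e_s$ is the point mass on state $s$. An active state survives a letter with the probability below and otherwise becomes idle.

| Letter | State 0 | State 1 | State 2 |
|---|---|---|---|
| $\mathsf a$ | $1/2$ | $1$ | $2^{-1/\theta}$ |
| $\mathsf b$ | $1/2$ | $2^{-1/(1-\theta)}$ | $1$ |

On $\dagger$, state 0 moves to $+$, states 1 and 2 move to $-$, and the idle state restarts from $\beta$.

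*Efficient memories.* The number $2^{-i-j}$ is a weighted geometric mean of $2^{-j/(1-\theta)}$ and $2^{-i/\theta}$. Hence $g_-\ge Kg_+$. Part 1 follows from (T3) and Lemma 1.

For $\theta=1/2$ we have

$$
g_--2Kg_+=\eta K(2^{-i}-2^{-j})^2 .
$$

A qubit computes this. With probability $4\eta K$, begin the trial in $(|0\rangle+|1\rangle)/\sqrt2$. Apply the Kraus operator $\mathrm{diag}(\frac12,1)$ for $\mathsf a$ and $\mathrm{diag}(1,\frac12)$ for $\mathsf b$, going idle on the complementary outcome. On $\dagger$, reject if a measurement finds $(|0\rangle-|1\rangle)/\sqrt2$, and otherwise restart. Give the classical accepting state 0 initial weight $(1+2K)\eta$. By (T3), this quantum automaton computes $(1+2K)p$, and Lemma 1 proves part 4.

*Rigidity.* Parts 2 and 3 follow from Lemma 1 once we show that $p$ is rigid. Suppose $p=cq$, where $q$ has a probabilistic automaton, or has a quantum automaton and $\theta$ is irrational.

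Let $x_v$ be the six-state distribution after the word $v$, and let $\rho_v$ be the state of the automaton for $q$. Let $V$ be the real span of the pairs $(x_v,\rho_v)$. Define

$$
\mathcal P=\{\text{probability vectors }x:\ (x,\rho)\in V\text{ for some }\rho\ge0\}.
$$

On $V$ we have $\operatorname{tr}\rho=\sum_sx_s$ and $x_+=c\operatorname{tr}(E\rho)$, where $E$ is the accepting effect. So $\mathcal P$ is compact and convex, and $x_+\le c$ on it. It contains $\beta$, and every letter maps it into itself. It is a polytope in the classical case. In the quantum case it is semialgebraic, by the Tarski–Seidenberg theorem [18].

Let $\mathcal P_0$ consist of the points of $\mathcal P$ of the form $\iota\beta+x_+e_++x_-e_-$. The letter $\dagger$ maps $\mathcal P$ into $\mathcal P_0$. Fix $\kappa>0$, and let $z$ maximize $\phi(x)=x_+-\kappa x_-$ on $\mathcal P_0$. We claim that $z$ has $\iota=0$.

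Suppose instead that $\iota>0$. Put $\bar z=\iota e_\circ+z_+e_++z_-e_-$ and $d_r=e_r-e_\circ$. Define

$$
S=\{(s,t):\ \bar z+\lambda(d_1+s\,d_0+t\,d_2)\in\mathcal P\text{ for some }\lambda>0\}.
$$

This is a planar section of the cone generated by $\mathcal P-\bar z$. It is therefore convex, and it is polyhedral or semialgebraic in the respective cases.

Reading $\mathsf a^n$ from $z$ shows that $(t_n^\theta/K,\,t_n)\in S$, where $t_n=2^{-n/\theta}$. By convexity, $\chi(t)=\sup\{s:(s,t)\in S\}$ is defined for all $0<t\le1$.

Now read $\mathsf b^j\dagger$ from a point of $\mathcal P$ that witnesses $(s,t)\in S$. The result lies in $\mathcal P_0$, so maximality of $z$ gives

$$
2^{-j}s-\kappa\big(2^{-j/(1-\theta)}+t\big)\le0 .
$$

For $0<t\le1$, choose $j\ge0$ with $\frac12t^{1-\theta}<2^{-j}\le t^{1-\theta}$. Then $s\le3\kappa t^\theta$. Altogether,

$$
\chi(t_n)\ge t_n^\theta/K,\qquad \chi(t)\le3\kappa t^\theta . \tag{S3}
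$$

If $S$ is polyhedral, $\chi$ is affine near zero, which contradicts Eq. (S3) for $0<\theta<1$. If $S$ is semialgebraic, so is $\chi$. A semialgebraic function that is not identically zero near $0^+$ is asymptotic to $At^r$, with $A\ne0$ and $r$ rational, by its Puiseux expansion [18]. Equation (S3) forces $r=\theta$, which is impossible for irrational $\theta$. This proves the claim.

Thus $z_++z_-=1$. Also $\phi(z)\ge\phi(\beta)=0$. Hence $c\ge z_+\ge\kappa/(1+\kappa)$. Letting $\kappa\to\infty$ gives $c\ge1$. ∎

## Origin of Uncomputability

We prove Result 4. Consider deterministic two-counter machines started with both counters at zero. Each instruction either increments a counter, or tests a counter and decrements it if it is nonzero. There are two halting states, *yes* and *no*, both distinct from the initial state. No algorithm separates the machines that halt in *yes* from those that halt in *no* [19].

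Choose $m$ with $\frac1{18}\log m-2\ge\Delta$. Choose an integer $u\ge1$ with $(\log m+5)/(1+2^u)\le\delta$, and a positive rational $\eta\le1/(2\log m)$. Put $b=10(u+2)$.

*Transcripts.* Let $\mathcal B=\{0,1,2,\mathsf z,\mathsf n\}$. A *transcript* is a word

$$
s_0B_0\,s_1B_1\cdots s_{N-1}B_{N-1},\qquad B_i=0^{n_{i0}}1^{n_{i1}}2^{n_{i2}},
$$

with $n_{00}=n_{01}=n_{02}=b$. The letter $s_i\in\{\mathsf z,\mathsf n\}$ claims that step $i$ finds its counter zero or nonzero. Increments use $\mathsf n$, and that claim counts as true. The claims must steer the machine's finite control to *yes* in exactly $N$ steps. Transcripts form a regular language $L$.

Set $\mu_{i0}=4$. For counter $j\in\{1,2\}$, set $\mu_{ij}=8$, $2$, or $4$, according as the claimed step $i$ increments it, decrements it, or leaves it alone. Define the nominal lengths

$$
h_{ij}=b\prod_{l<i}\mu_{lj},\qquad\text{so that}\quad b\,2^i\le h_{ij}\le b\,8^i .
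$$

If the claims before step $i$ are true, then $\log(h_{ij}/h_{i0})$ is the value of counter $j$ at that step.

For $1\le i<N$ and $j\in\{0,1,2\}$, define the discrepancy

$$
D_{ij}=n_{ij}-\mu_{i-1,j}\,n_{i-1,j}.
$$

If step $i$ tests counter $j$, define $\gamma_i=2n_{ij}-3n_{i0}$ for the claim $\mathsf z$, and $\gamma_i=3n_{i0}-2n_{ij}$ for the claim $\mathsf n$. The *terms of index $i$* are

$$
2^{-i+D_{ij}},\qquad 2^{-i-D_{ij}},\qquad 2^{-i+\gamma_i}.
$$

Let $R(w)$ be the sum of all terms for $w\in L$, and zero otherwise. Testing counters by exponential weights follows Refs. [15, 20]. The geometric growth of the blocks will make the tests tolerate the discounts $2^{-i}$.

The function $R$ is a positive series with rational data computable from the machine. Its automaton follows $L$ and has one path for each term. That path supplies the discount by halving its weight at successive claims. It also multiplies by a fixed power of two on each letter of the runs that the term involves.

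There are at most $7|w|$ terms, each at most $2^{8|w|}$. Hence

$$
g_+(w)=\eta\,2^{-15|w|}\mathbf 1_L(w),\qquad g_-(w)=\eta\,2^{-15|w|}R(w)
$$

satisfy $\sum_w(g_++g_-)\le\sum_{n\ge1}8n(5/128)^n<1$. Lemma 2 now produces a rational automaton for $p$, and so a rational recall transducer. By (T1), Lemma 1 applies.

*The machine halts in yes.* Take its true run, with $n_{ij}=h_{ij}$. Every discrepancy vanishes and every $\gamma_i$ is negative. Thus $R\le6\sum_{i\ge1}2^{-i}+\sum_{i\ge0}2^{-i}=8$. By (T2), $\sup p\ge1/9$. Lemma 1 gives $\Sigma\ge\Delta$ for every implementation.

*The machine halts in no, after $T$ steps.* Call a term *large* if it is at least $2^u$. We first show that every transcript has a large term of index below $T$.

If no discrepancy term of index at most $i$ is large, then $|D_{lj}|<u+l$ for $1\le l\le i$. Telescoping gives

$$
\Big|\frac{n_{ij}}{h_{ij}}-1\Big|=\Big|\sum_{l=1}^i\frac{D_{lj}}{h_{lj}}\Big|\le\frac1b\sum_{l\ge1}\frac{u+l}{2^l}=\frac1{10}. \tag{S4}
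$$

Every transcript has a first false claim, at some step $i<T$. Unless a discrepancy term is already large, Eq. (S4) applies at that step. A false $\mathsf z$ has $h_{ij}\ge2h_{i0}$, so $\gamma_i\ge(3.6-3.3)h_{i0}$. A false $\mathsf n$ has $h_{ij}=h_{i0}$, so $\gamma_i\ge(2.7-2.2)h_{i0}$. In both cases

$$
\gamma_i\ge0.3\,b\,4^i\ge u+i,
$$

and the corresponding term is large.

Next we show that $R-2^u\mathbf 1_L$ is a positive series. Put $U=16b\,8^T+u+T$. Partition $L$ according to $\min(N,T)$ and the values of $s_i$ and $\min(n_{ij},U)$ for $i<\min(N,T)$. This gives finitely many regular classes.

Pick a transcript in one class, and let $i<T$ be the least index of a large term. By Eq. (S4), all runs in earlier blocks are shorter than $2b\,8^T<U$. They are therefore constant on the class. There are two cases.

- If all three $n_{ij}$ are below $U$, the large term is a constant $\tau\ge2^u$ on the class.
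- Otherwise $i\ge1$, and some $n_{ij}=U+r$ with $r\ge0$ throughout the class. The term $2^{-i+D_{ij}}$ then equals $\tau2^r$, for a constant $\tau\ge2^{U-T-16b8^T}=2^u$.

Taking $r=0$ in the first case, the selected term minus $2^u$ is

$$
(\tau-2^u)+\tau\,(1+2+\cdots+2^{r-1}).
$$

This is a positive series on the class: the sum is computed by choosing one letter beyond position $U$ in the run and doubling the weight on each later letter of that run. The other terms also sum to a positive series, since a finite automaton can count to $T$ and omit the selected path. Adding over classes proves the assertion.

Consequently $g_--2^ug_+$ is a positive series. By (T3) and Lemma 2, $(1+2^u)p$ has a probabilistic automaton. Lemma 1 then gives a finite-state implementation with $Q\le\delta$.

An algorithm distinguishing the two cases of Result 4 would therefore separate the two kinds of halting machine, which is impossible. ∎
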